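\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\onab}{\overrightarrow{\nabla}}
\newcommand{\rP}{\mathsf{P}}
\newcommand{\Ric}{\mathsf{Ric}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\wK}{\widetilde{K}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Projective Holonomy: A Short Proof of the Reduction Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Armstrong showed that reductions of projective Tractor holonomy produce contact structures, complex and quaternionic quotients, Einstein metrics, and foliations with Ricci-flat leaves. This paper gives a short proof of all five cases and their converses where he states them, working throughout with the Euler field of the Thomas cone. Two trace computations replace the deepest inputs of the original proof: the ambient construction for contact projective structures, and the classification of Ricci-flat holonomy algebras.
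\end{abstract}

\section{Introduction}

The main result of Armstrong's paper \cite{Arm1} translates parallel structures on the projective Tractor bundle into geometry on the underlying manifold. Our aim is to prove it from the definition of the Tractor connection, using only elementary properties of torsion-free connections. Table \ref{table:main} lists its five cases and points to the precise statements.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline\hline
Parallel structure & Geometry & Statement \\
\hline\hline
symplectic form & contact adapted structure & \ref{symp} \\ \hline
complex structure & $U(1)$-bundle, complex base & \ref{complex}, \ref{cproj} \\ \hline
hypercomplex structure & $Sp(1)$-bundle, quaternionic base & \ref{hyper}, \ref{quat} \\ \hline
metric & Einstein connection & \ref{einstein} \\ \hline
subbundle & foliation with Ricci-flat leaves & \ref{reducible} \\ \hline
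\end{tabular}
\end{center}
\caption{The reduction theorem}
\label{table:main}
\end{table}

The proof in \cite{Arm1} computes in a specially chosen splitting for each case, and it imports two substantial pieces. The symplectic converse comes from Fox \cite{Fox}, who, extending work of Harrison, attaches an ambient connection to each contact projective structure and compares it with that of Thomas \cite{Tho}. The hypercomplex case is deferred to \cite{Arm2}, and appeals to the classification in \cite{Arm3}. Since then, \v Cap and \v Z\'adn\'\i k \cite{CZ} have recast Fox's construction in terms of Cartan geometries, and \v Cap, Gover and Hammerl \cite{CGH1,CGH2} have developed a general theory of holonomy reductions. The closest later work is that of Gover, Neusser and Willse. In \cite{GNW1} they give a more direct version of Fox's construction and reprove the complex case, and in \cite{GNW2} they treat the hypercomplex case.

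We work on the Thomas cone, a Ricci-flat torsion-free manifold $(C,D)$ with a vector field $E$ such that $DE=\mathrm{Id}$. Its use for projective holonomy is due to Armstrong \cite{Arm2}; see also \cite{CGH1}. The savings are these.
\begin{itemize}
\item The symplectic converse is the trace of a single identity, equation (\ref{key}). No second ambient or Cartan connection has to be built, normalised or compared with the first.
\item The complex and hypercomplex cases are one argument, based on $D(aE)=a$ for a parallel endomorphism $a$. No adapted scales are needed.
\item The passage from quaternionic to hypercomplex holonomy is a sum of squares.
\item In the reducible case, the required connection is read off at once from the derivative of a co-volume form, without successive changes of connection.
\end{itemize}
We have not found the first and last of these arguments elsewhere. The Einstein case is the familiar metric cone computation, included for completeness. Other borrowed ideas are credited where they occur.

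As in \cite{Arm1}, the results are local, and we shrink the manifold whenever necessary.

\subsection{Projective structures}

Let $M$ be a connected manifold of dimension $n\geq 2$, with tangent bundle $T$. A projective structure is a class of torsion-free connections, called \emph{preferred}, obtained from any one of them by
\[
\nabla'_XY=\nabla_XY+\Upsilon(X)Y+\Upsilon(Y)X,\qquad \Upsilon\in\Gamma(T^*).
\]
On the density bundle $L=|\wedge^nT^*|^{1/(n+1)}$ this change reads $\nabla'=\nabla-\Upsilon$. So each connection on $L$ comes from exactly one preferred connection.

The rho-tensor of $\nabla$ is $\rP(X,Y)=-(n\,\Ric(X,Y)+\Ric(Y,X))/(n^2-1)$. By the Bianchi identity, the curvature of any torsion-free connection satisfies
\begin{equation}\label{trace}
\tr R^\nabla(X,Y)=\Ric(Y,X)-\Ric(X,Y).
\end{equation}
So if $\nabla$ preserves a density, $\rP=-\Ric/(n-1)$ is symmetric. The Weyl tensor, which is trace-free and independent of $\nabla$, is then
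\[
W(X,Y)Z=R^\nabla(X,Y)Z+\rP(Y,Z)X-\rP(X,Z)Y.
\]

\section{The Tractor connection and its cone}

\begin{defi}[Tractor connection, \cite{BEG}]
A preferred connection $\nabla$ presents the Tractor bundle as $\cT=(T\otimes L)\oplus L$, with the connection
\begin{equation}\label{tractor}
\onab_X(Y,a)=\big(\nabla_XY+X\otimes a,\ \nabla_Xa+\rP(X,Y)\big).
\end{equation}
The presentations for $\nabla$ and $\nabla'$ are identified by $(Y,a)\mapsto(Y,a-\Upsilon(Y))$.
\end{defi}

Let $p:C\to M$ be the bundle of positive elements of $L$, and let $E$ generate its dilations. A \emph{splitting} is an $E$-invariant one-form $\eta$ on $C$ with $\eta(E)=1$. Splittings are the connections on $L$, so they correspond to the preferred connections. Moreover $d\eta=0$ exactly when $\nabla$ locally preserves a volume form. Given a splitting, we use the same letter for a vector field on $M$ and for its horizontal lift to $\ker\eta$.

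At $\ell\in C$, identify $(Y\otimes\ell,a\ell)\in\cT$ with $Y+aE\in T_\ell C$. This does not depend on $\nabla$, since passing to $\nabla'$ adds $\Upsilon(Y)E$ to the lift of $Y$. Thus $TC=p^*\cT$. Let $D$ be the pull-back of $\onab$, with curvature $R$. Parallel tensors and subbundles for $\onab$ are then the same as those for $D$.

A positive density $\nu$ on $M$ gives a coordinate $t$ on $C$, by $\ell=e^t\nu^{1/(n+1)}$. Then $E=\partial_t$, and $dt$ is the splitting whose connection preserves $\nu$. The density $\vol=e^{(n+1)t}|dt|\,\nu$ on $C$ is independent of $\nu$.

\begin{lemm}[Thomas]\label{cone}
In any splitting,
\begin{equation}\label{gauss}
DE=\mathrm{Id},\qquad D_EY=Y,\qquad D_XY=\nabla_XY+\rP(X,Y)E.
\end{equation}
The connection $D$ is torsion-free and Ricci-flat, and it preserves $\vol$. Its curvature satisfies $R(E,-)=0$ and $p_*R(U,V)Z=W(p_*U,p_*V)p_*Z$.
\end{lemm}
\begin{proof}
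The tautological section $\ell$ of $p^*L$ is parallel in horizontal directions, and its derivative along $E$ is $\ell$. So (\ref{gauss}) restates (\ref{tractor}). Now use a splitting $dt$. As $\rP$ is symmetric, (\ref{gauss}) shows that $D$ is torsion-free, and hence that $R(-,-)E=0$. It also gives $D\vol=0$, and $p_*R(X,Y)Z=W(X,Y)Z$ for horizontal vectors. Since $D$ is a pull-back, $R(E,-)=0$. The Ricci tensor of $D$ is therefore a trace of $W$, and vanishes.
\end{proof}

For a torsion-free connection, $\Lie_\zeta U=D_\zeta U-D_U\zeta$ and $(\Lie_\zeta D)(U,V)=R(\zeta,U)V+D^2_{U,V}\zeta$. A parallel endomorphism $a$ has $D(aE)=a$, so
\begin{equation}\label{lie}
\Lie_{aE}U=D_{aE}U-aU,\qquad (\Lie_{aE}D)(U,V)=R(aE,U)V.
\end{equation}
In particular the flow of $E$ preserves $D$ and every parallel subbundle, and $\Lie_E\beta=D_E\beta+r\beta$ for a covariant $r$-tensor $\beta$.

\section{Symplectic holonomy}

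\begin{defi}[Contact adapted structure]
A projective structure on $M^{2m+1}$ is adapted to a contact distribution $H$ if geodesics which start tangent to $H$ stay tangent to it, and $W(X,Y)Z\in H$ for all $X,Y,Z$.
\end{defi}

The geodesics tangent to $H$ then form a \emph{contact projective structure}. Its \emph{contact torsion} is defined as follows \cite[Theorem A]{Fox}. Given a contact form $\theta_0$ with Reeb field $\zeta$, there is a unique connection that has these curves among its geodesics, preserves $\theta_0$ and $d\theta_0$, and has trace-free torsion annihilated by $\zeta$. The contact torsion is the $\wedge^2H^*\otimes H$ component of its torsion.

\begin{theo}\label{symp}
$\onab$ preserves a symplectic form if and only if the projective structure is adapted to a contact distribution. The contact torsion then vanishes.
\end{theo}

Both directions come from one identity. Take a one-form $\theta_0$ and a density on $M$, and put
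\[
\theta=e^{2t}\theta_0,\qquad \omega=\tfrac12d\theta,\qquad (D_U\theta)(V)=\omega(U,V)+S(U,V).
\]
Then $S$ is symmetric. Since $\omega(E,-)=\theta=D_E\theta$, we have $S(E,-)=0$. Also
\begin{equation}\label{volume}
\omega^{m+1}=(m+1)2^{-m}\,e^{(n+1)t}\,dt\wedge\theta_0\wedge(d\theta_0)^m,
\end{equation}
and by (\ref{gauss}), along a geodesic $\gamma(s)$ of the connection $\nabla$ preserving the density,
\begin{equation}\label{geodesic}
\tfrac{d}{ds}\,\theta_0(\dot\gamma)=e^{-2t}S(\dot\gamma,\dot\gamma).
\end{equation}
Because $\omega$ is closed, $(D_U\omega)(V,Z)-(D_V\omega)(U,Z)=-(D_Z\omega)(U,V)$. The Ricci identity for $\theta$ therefore reads
\begin{equation}\label{key}
(D_Z\omega)(U,V)=\theta(R(U,V)Z)+(D_US)(V,Z)-(D_VS)(U,Z).
\end{equation}
By Lemma \ref{cone}, the curvature term vanishes identically if and only if $W$ takes values in $\ker\theta_0$.

\begin{proof}[Proof of Theorem \ref{symp}]
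Let $\omega$ be a parallel symplectic form and set $\theta=\omega(E,-)$. Then $D\theta=\omega$, $\theta(E)=0$ and $\Lie_E\theta=2\theta$. So we are in the situation above, with $S=0$. Equation (\ref{volume}) shows that $H=\ker\theta_0$ is contact, (\ref{geodesic}) that geodesics stay tangent to $H$, and (\ref{key}) that $W$ takes values in $H$.

For the contact torsion, define $\overline\nabla$ by
\[
\overline\nabla\zeta=0,\qquad \overline\nabla_\zeta Y=[\zeta,Y],\qquad \overline\nabla_XY=\nabla_XY-\theta_0(\nabla_XY)\zeta\qquad (X,Y\in\Gamma(H)).
\]
It has the required geodesics and preserves $\theta_0$. It preserves $d\theta_0$ along $\zeta$ because $\Lie_\zeta d\theta_0=0$, and along $H$ by (\ref{gauss}) and $D\omega=0$. Its torsion is $d\theta_0\otimes\zeta$, which is trace-free, is annihilated by $\zeta$, and has no component in $H$.

Conversely, suppose the structure is adapted to $H=\ker\theta_0$, and use the density $|\theta_0\wedge(d\theta_0)^m|$. By (\ref{key}), it is enough to show that $S=0$.

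By (\ref{geodesic}), $S$ vanishes on $\ker\theta$. So $S=\theta\otimes\alpha+\alpha\otimes\theta$ for a one-form $\alpha$, and $\alpha(E)=0$. For $U,V\in\ker\theta$ and any $Z$, equation (\ref{key}) becomes
\[
(D_Z\omega)(U,V)=2\omega(U,V)\alpha(Z)+\omega(U,Z)\alpha(V)-\omega(V,Z)\alpha(U)+\theta(Z)\,d\alpha(U,V).
\]
Differentiating $\omega(E,-)=\theta$ also gives $(D_Z\omega)(E,-)=S(Z,-)$.

At any point choose a symplectic basis $E,A,e_1,f_1,\dots,e_m,f_m$, with $\omega(E,A)=\omega(e_i,f_i)=1$. Then $\theta(A)=1$, and the other vectors span $\ker\theta$. By (\ref{volume}) and our choice of density, $\omega^{m+1}$ is parallel. So the $\omega$-trace of $D_Z\omega$ is zero:
\[
S(Z,A)+\sum_i(D_Z\omega)(e_i,f_i)=0.
\]
For $Z$ in the span of the $e_i$ and $f_i$, this says $(1+2m+1)\,\alpha(Z)=0$. Hence $\alpha=\varphi\theta$ for a function $\varphi$, and $d\alpha=2\varphi\omega$ on $\ker\theta$. For $Z=A$ it now says $(2+2m+2m)\,\varphi=0$. Thus $S=0$.
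\end{proof}

\section{Complex holonomy: quotients of the cone}

Let $\bA$ be $\bC$ or $\bH$, acting on $\cT$ by parallel endomorphisms. For $a,b\in\bA$, equation (\ref{lie}) gives
\begin{equation}\label{bracket}
[aE,bE]=(ba-ab)E,\qquad \Lie_{aE}\,b=ba-ab.
\end{equation}
A field $aE$ with $a\neq0$ has no zeros, so these fields generate a free local action of $\bA^*=\bA\setminus\{0\}$. Let $q:C\to N$ be the local quotient. It factors through $M$, which is therefore locally a principal bundle over $N$ with group $\bA^*/\bR^+$, that is, $U(1)$ or $Sp(1)$. The action preserves the algebra $\bA$ of endomorphisms, by (\ref{bracket}). So the action of $\bA$ on $TC/\bA E=q^*TN$ descends to a bundle of algebras $\bA_N\subset\mathrm{End}(TN)$.

\begin{theo}\label{complex}
If $\onab$ preserves a complex structure $J$, then the vector field $\xi=p_*(JE)$ has no zeros, and $J$ induces an integrable complex structure $J_N$ on its local leaf space $N$.
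\end{theo}
\begin{proof}
Since $\bC$ is commutative, $J$ itself descends, by (\ref{bracket}). Its Nijenhuis tensor vanishes, as $J$ is parallel for a torsion-free connection. That tensor projects to the Nijenhuis tensor of $J_N$.
\end{proof}

For either algebra, a \emph{complement} will mean an $\bA^*$-invariant bundle $F$ of $\bA$-submodules with $TC=F\oplus\bA E$. To obtain one, choose it along a local section of $q$ and spread it by the action. Write $X^F$ for the lift to $F$ of a vector field on $N$.

\begin{lemm}\label{descent}
Suppose the fields $aE$ preserve $D$. Then $\nabla^F_XY=q_*(D_{X^F}Y^F)$ is a torsion-free connection on $N$. It preserves $\bA_N$, and if $\bA=\bC$ it preserves $J_N$.
\end{lemm}
\begin{proof}
The field $D_{X^F}Y^F$ is invariant, so it projects to $N$. There is no torsion because $q_*[X^F,Y^F]=[X,Y]$. A section of $\bA_N$ is represented by a function $u:C\to\bA$, and $D_{X^F}(uY^F)=(X^Fu)Y^F+uD_{X^F}Y^F$. So its derivative is represented by $X^Fu$. This takes values in $\bA$, and is zero if $u$ is constant.
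\end{proof}

Quotients of this kind appear in \cite{Arm2} for complex cones, and in \cite{PPS,Ber,CH} for hypercomplex ones.

\subsection{Complex projective structures}

A \emph{complex projective structure} on $(N,J_N)$ is a class of torsion-free connections preserving $J_N$, obtained from any one of them by adding $\upsilon(X)Y+\upsilon(Y)X$, where $\upsilon:TN\to\bC$ is complex linear. The added term lies in the complex span of $X$ and $Y$. So the connections in a class have the same generalised complex geodesics (curves with $\nabla_{\dot\gamma}\dot\gamma\in\bC\dot\gamma$), and the same totally geodesic complex curves.

Following \cite{Arm1}, call $\onab$ \emph{$\xi$-invariant} if some preferred connection is invariant under $\xi$. Such a connection is \emph{$J$-preferred} if in addition $JE$ is horizontal.

\begin{theo}\label{cproj}
If $\onab$ is $\xi$-invariant, then $J$-preferred connections exist, and their projections form a complex projective structure on $N$.
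\end{theo}
\begin{proof}
The flow of $\xi$ acts on densities, so it lifts to $C$, where it preserves $D$ and $\vol$. The lift is generated by $JE+\varphi E$ for a function $\varphi$ on $M$. Its divergence is $\tr J+(n+1)\varphi=(n+1)\varphi$, so $\varphi=0$. Hence Lemma \ref{descent} applies.

The $J$-preferred connections are now the $JE$-invariant splittings with $\eta(JE)=0$. They correspond to complements by $F=\ker\eta\cap\ker(\eta\circ J)$, and by (\ref{gauss}) they project to the connections $\nabla^F$. Given $F$, the other complements have lifts $X^F+\upsilon(X)E$, with $\upsilon$ an arbitrary complex linear one-form on $N$. By (\ref{lie}), $D_{aE}Y^F=aY^F$. So, modulo $\bC E$,
\[
D_{X^F+\upsilon(X)E}\big(Y^F+\upsilon(Y)E\big)\equiv D_{X^F}Y^F+\upsilon(X)Y^F+\upsilon(Y)X^F.\qedhere
\]
\end{proof}

\subsection{Hypercomplex holonomy}

\begin{theo}\label{hyper}
Suppose $\onab$ preserves complex structures $J_1,J_2,J_3$ with $J_1J_2=J_3$. Then it is invariant under all three fields $\xi_k=p_*(J_kE)$. Their local leaf space $N$ has dimension $n-3$ and is quaternionic: $\onab$ descends, through any complement, to a torsion-free connection preserving $\bH_N$. For $n>3$, $M$ is locally the bundle of quaternionic triples in $\bH_N$.
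\end{theo}
\begin{proof}
The tensor $B=\Lie_{aE}D$ is symmetric, because $D$ is torsion-free. By (\ref{lie}) it is $\bH$-linear in its second argument, hence in both. So
\[
J_1J_2B(U,V)=B(J_1U,J_2V)=J_2J_1B(U,V),
\]
and $B=0$. (This is the usual argument for the uniqueness of the Obata connection.) Lemma \ref{descent} now gives the connection on $N$. The splitting with kernel $F\oplus(\mathrm{Im}\,\bH)E$ is invariant under the action, so its preferred connection is invariant under each $\xi_k$.

Finally, $(J_1,J_2,J_3)$ at a point $c\in C$ induces a triple in $\bH_N$ at $q(c)$. By (\ref{bracket}), the flow of $E$ fixes this triple and the flows of the $J_kE$ rotate it about the three axes. This gives the last claim.
\end{proof}

\begin{rem}
The connection on $N$ is called well-defined in \cite{Arm1}, but its dependence on a choice is unavoidable. For the sphere $S^{4r+3}$ the quotient is $\bH P^r$, on which the symmetry group $SL(r+1,\bH)$ preserves no connection.
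\end{rem}

\begin{prop}\label{quat}
If $\onab$ preserves the span $Q$ of a quaternionic triple $J_1,J_2,J_3$, then $Q$ is locally spanned by a parallel triple.
\end{prop}

For $n>3$ this reflects the known fact that the Ricci tensor of a quaternionic connection determines the curvature of $Q$ \cite{AM}. We prove it directly, starting from the trace of the Bianchi identity familiar in quaternionic K\"ahler geometry \cite[Chapter 14]{Bes}.

\begin{proof}
We must show that $Q$ is flat. Every derivation of $\bH$ is inner, so there are two-forms $\rho_k$ on $C$ such that $R-\sum_k\rho_kJ_k$ commutes with $Q$. The product of this difference with $J_1$ anticommutes with $J_2$, and so is trace-free. Hence $\tr J_1R(U,V)=-(n+1)\rho_1(U,V)$. Next,
\[
J_1R(Z,V)U=R(Z,V)J_1U+2\rho_2(Z,V)J_3U-2\rho_3(Z,V)J_2U.
\]
Put $\sigma(U,V)=\sum_k\rho_k(J_kU,V)$. Since $D$ is Ricci-flat, the trace over $Z$ of the right-hand side is
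\[
2\rho_2(J_3U,V)-2\rho_3(J_2U,V)=-2\rho_1(U,V)-2\sigma(J_1U,V).
\]
The same holds after cyclic permutation of the indices. Apply $J_k$ to the Bianchi identity $R(U,V)Z=R(Z,V)U-R(Z,U)V$, and trace over $Z$:
\[
(n-3)\rho_k(U,V)=2\sigma(J_kU,V)-2\sigma(J_kV,U).
\]
Choose a Euclidean metric for which the $J_k$ are skew. Taking the inner product with $\rho_k$ and summing over $k$ gives
\[
(n-3)\sum_k|\rho_k|^2+4|\sigma|^2=0.
\]
So $Q$ is flat if $n>3$.

If $n=3$, all such metrics are proportional, so the one with density $\vol$ is parallel. Then $R$ is a Ricci-flat Riemannian curvature tensor annihilated by $E$. It thus lives on the three-dimensional space $E^\perp$, and is zero.
\end{proof}

\section{Orthogonal holonomy: Einstein connections}

A connection is \emph{Einstein} if its Ricci tensor is parallel and non-degenerate. It then preserves the density $|\det\Ric|^{1/2}$. So $\Ric$ is a metric, by (\ref{trace}), and $\nabla$ is its Levi-Civita connection.

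\begin{theo}\label{einstein}
If a preferred connection is Einstein, with $\Ric$ of signature $(r,s)$, then $\onab$ preserves a metric of signature $(r+1,s)$. If $\onab$ preserves a metric, then there is an Einstein preferred connection on an open dense subset of $M$.
\end{theo}
\begin{proof}
Consider $h=f(\eta\otimes\eta+p^*g)$, where $\eta$ is a splitting, $g$ is a metric on $M$, and $f$ is a nowhere-zero function with $df=2f\eta$. Then $D_Eh=\Lie_Eh-2h=0$. By (\ref{gauss}), $(D_Xh)(E,E)=0$ and
\[
(D_Xh)(Y,Z)=f(\nabla_Xg)(Y,Z),\qquad (D_Xh)(Y,E)=-f(\rP+g)(X,Y).
\]
So $h$ is parallel if and only if $\nabla g=0$ and $\Ric=(n-1)g$.

Given an Einstein connection, take $\eta=dt$, $f=e^{2t}$ and $g=-\rP$. Given a parallel metric $h$, take $f=h(E,E)$. Then $df=2h(E,-)$ and $Ddf=2h$, so $f$ vanishes on no open set. Where $f\neq0$, the metric $h$ has the form above, with $\eta=h(E,-)/f$.
\end{proof}

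\section{Reducible holonomy: Ricci-flat leaves}

\begin{theo}\label{reducible}
Let $\onab$ preserve a subbundle $\wK$ of rank $k$, with $1\leq k\leq n$. On an open dense subset of $M$, its projection $K\subset T$ is an integrable, totally geodesic distribution of rank $k$. Near each point of that subset there is a preferred connection $\nabla$ such that
\begin{enumerate}
\item $K$ is parallel,
\item $\wedge^kK$ has a non-zero parallel section,
\item the leaves of $K$ are Ricci-flat,
\item $\rP(-,Y)=0$ for all $Y\in K$.
\end{enumerate}
Such a connection locally preserves a volume form on $M$ if and only if $\wedge^k\wK$ is flat. Conversely, if a distribution $K$ and a preferred connection satisfy 1 and 4, then the horizontal lift of $K$ is preserved by $\onab$.
\end{theo}
\begin{proof}
As $DE=\mathrm{Id}$, no proper parallel subbundle of $TC$ contains $E$ over an open set. We restrict to the open dense set where $E\notin\wK$.

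Being parallel, $\wK$ is integrable with totally geodesic leaves. For $U,V\in\wK$ the map $Z\mapsto R(Z,U)V$ takes values in $\wK$. Its trace on $\wK$ is therefore its full trace, which is zero. So the leaves are Ricci-flat, and by (\ref{trace}) the bundle $\wedge^k\wK$ is flat along them.

Take a small submanifold $\Sigma\subset M$ complementary to $K$. Choose a nowhere-zero $E$-invariant section $\tau$ of $\wedge^k\wK$ along $p^{-1}\Sigma$, and extend it by parallel transport in the leaves. It is still $E$-invariant, so $D_E\tau=k\tau$. Hence the equation
\begin{equation}\label{eta}
D\tau=k\,\eta\otimes\tau
\end{equation}
defines a splitting $\eta$, for which $\wK$ is horizontal. Let $\nabla$ be its preferred connection. For $Y\in\Gamma(K)$, the vector $D_XY=\nabla_XY+\rP(X,Y)E$ lies in $\wK$, and so is horizontal. This gives 1 and 4, and shows that $D_X=\nabla_X$ on $K$. Then 2 follows from (\ref{eta}), and 3 holds because $p$ maps the leaves of $\wK$ to those of $K$ by local affine isomorphisms.

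The converse is immediate from (\ref{gauss}).

It remains to consider volume forms. For any $\nabla$ satisfying 1--4 with $\wK$ horizontal, (\ref{eta}) holds for the lift $\tau$ of the section in 2. So $\wedge^k\wK$ has curvature $k\,d\eta$, and the claim follows. If $k=n$, this and 2 show that both conditions always hold. If $k<n$, then $\wK$ is necessarily horizontal: otherwise its sum with the lift of $K$ would be the proper parallel subbundle $\wK\oplus\bR E$.
\end{proof}

\begin{rem}
For $k=n$, the connection $\nabla$ is Ricci-flat, $\eta=dt$, and $e^tdt$ is parallel. The Tractor holonomy algebra thus lies in $\mathfrak{gl}(n)\ltimes\bR^n$. It projects onto $\mathfrak{hol}^\nabla$, and the kernel is a submodule of $\bR^n$. If the action on $\wK$ is irreducible, the algebra is therefore isomorphic to $\mathfrak{hol}^\nabla$ or $\mathfrak{hol}^\nabla\ltimes\bR^n$, as observed in \cite{Arm1}.
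\end{rem}

\begin{thebibliography}{99}

\bibitem{AM} D.V.~Alekseevsky and S.~Marchiafava, \emph{Quaternionic structures on a manifold and subordinated structures}, Ann. Mat. Pura Appl. \textbf{171} (1996), 205--273.

\bibitem{Arm1} S.~Armstrong, \emph{Projective holonomy I: principles and properties}, arXiv:math/0602620.

\bibitem{Arm2} S.~Armstrong, \emph{Projective holonomy II: cones and complete classifications}, arXiv:math/0602621.

\bibitem{Arm3} S.~Armstrong, \emph{Ricci-flat holonomy: a classification}, arXiv:math/0602619.

\bibitem{BEG} T.N.~Bailey, M.G.~Eastwood and A.R.~Gover, \emph{Thomas's structure bundle for conformal, projective and related structures}, Rocky Mountain J. Math. \textbf{24} (1994), 1191--1217.

\bibitem{Ber} E.~Bergshoeff, S.~Cucu, T.~de Wit, J.~Gheerardyn, S.~Vandoren and A.~Van Proeyen, \emph{The map between conformal hypercomplex/hyper-K\"ahler and quaternionic(-K\"ahler) geometry}, arXiv:hep-th/0411209.

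\bibitem{Bes} A.L.~Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{CGH1} A.~\v Cap, A.R.~Gover and M.~Hammerl, \emph{Projective BGG equations, algebraic sets, and compactifications of Einstein geometries}, arXiv:1005.2246.

\bibitem{CGH2} A.~\v Cap, A.R.~Gover and M.~Hammerl, \emph{Holonomy reductions of Cartan geometries and curved orbit decompositions}, arXiv:1103.4497.

\bibitem{CZ} A.~\v Cap and V.~\v Z\'adn\'\i k, \emph{Contact projective structures and chains}, arXiv:0810.2721.

\bibitem{CH} V.~Cort\'es and K.~Hasegawa, \emph{The H/Q-correspondence and a generalization of the supergravity c-map}, arXiv:2207.09013.

\bibitem{Fox} D.J.F.~Fox, \emph{Contact projective structures}, arXiv:math/0402332.

\bibitem{GNW1} A.R.~Gover, K.~Neusser and T.~Willse, \emph{Projective geometry of Sasaki--Einstein structures and their compactification}, arXiv:1803.09531.

\bibitem{GNW2} A.R.~Gover, K.~Neusser and T.~Willse, \emph{Projective geometry of 3-Sasaki structures}, arXiv:2204.08384.

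\bibitem{PPS} H.~Pedersen, Y.S.~Poon and A.F.~Swann, \emph{Hypercomplex structures associated to quaternionic manifolds}, Differential Geom. Appl. \textbf{9} (1998), 273--292.

\bibitem{Tho} T.Y.~Thomas, \emph{A projective theory of affinely connected manifolds}, Math. Z. \textbf{25} (1926), 723--733.

\end{thebibliography}

\end{document}
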